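\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\def\g{\mathfrak g}
\def\kk{\mathfrak k}
\def\pp{\mathfrak p}
\def\nn{\mathfrak n}
\def\dd{\mathfrak d}
\def\ee{\mathfrak e}
\def\ll{\mathfrak l}
\def\sll{\mathfrak{sl}}
\def\gl{\mathfrak{gl}}
\def\so{\mathfrak{so}}
\def\spp{\mathfrak{sp}}
\def\osp{\mathfrak{osp}}
\def\spe{\mathfrak{spe}}
\def\sq{\mathfrak{sq}}
\def\La{\Lambda}
\def\eps{\varepsilon}
\def\ot{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jor}{Jor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Rad}{Rad}

\def\Proof{{\it Proof.\ }\ }
\def\ctd{\hfill$\Box$\medskip}

\title{The Wedderburn Principal Theorem for Finite Dimensional Jordan Superalgebras}
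\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute the second cohomology of every finite dimensional simple Jordan superalgebra with coefficients in every finite dimensional irreducible bimodule, over an algebraically closed field of characteristic zero. It always has dimension at most one. It is nonzero only for $K_3$, $D_t$, $Kan(n)$, the superalgebras of superforms with two dimensional odd part, $M_{2|1}^+$ and $JP(3)$. From this we determine exactly for which semisimple quotients the Wedderburn principal theorem holds, with no restriction on the radical.
\end{abstract}

\section{Introduction}
\hspace{\parindent}
Throughout the paper, $F$ is an algebraically closed field of characteristic zero, and all superalgebras and bimodules are finite dimensional over $F$. A superalgebra $J=J_0+J_1$ is a {\em Jordan superalgebra} if its Grassmann envelope satisfies
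\[
xy=yx,\qquad (x^2y)x=x^2(yx).
\]
By the work of Kac \cite{Kac} and Kantor \cite{Kan}, a simple Jordan superalgebra with $J_1\ne0$ is one of the following:
\begin{itemize}
\item the matrix superalgebras $M_{m|n}^+$, $Josp_{m|2n}$ ($m,n\ge1$) and $Q(n)^+$, $JP(n)$ ($n\ge2$);
\item the superalgebra $J(m|2n)=F1+W$ of a nondegenerate supersymmetric form on $W=F^{m|2n}$, where $m\ge0$, $n\ge1$;
\item the superalgebras $D_t$ ($t\neq0$), $K_3$ and $K_{10}$;
\item the Kantor double $Kan(n)=G_n\oplus\overline{G_n}$ of the Grassmann Poisson superalgebra $G_n$, $n\ge2$.
\end{itemize}
For any $t\in F$, the superalgebra $D_t$ is spanned by orthogonal idempotents $e_1,e_2$ and odd elements $x,y$ with
\[
e_ix=\tfrac12x,\qquad e_iy=\tfrac12y,\qquad xy=e_1+te_2.
\]
The Kaplansky superalgebra $K_3$ is the ideal of $D_0$ spanned by $e_1,x,y$. It is the only superalgebra in the list without a unit. There are isomorphisms $J(1|2)\cong D_1$, $M_{1|1}^+\cong D_{-1}$ and $Josp_{1|2}\cong D_{-1/2}$, and we always treat these three as members of the family $D_t$.

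\smallskip
The {\em radical} $\Rad A$ of a Jordan superalgebra $A$ is its largest solvable ideal, and $A$ is {\em semisimple} if $\Rad A=0$. Zelmanov described the semisimple superalgebras.

\smallskip
{\bf Theorem (\cite{Z})}. {\em A semisimple Jordan superalgebra over $F$ is a direct sum of simple superalgebras and of unital hulls of direct sums of copies of $K_3$.}

\smallskip
We say that $A$ {\em splits} if $A=B\oplus\Rad A$ for some subsuperalgebra $B$. The Wedderburn principal theorem for Jordan algebras, due to Albert and Penico (see \cite{Jac}), says that $A$ always splits when $A_1=0$. It is the step that leads from the simple algebras and their bimodules to arbitrary algebras.

The basic case is that of an {\em extension} of $J$ by a $J$-bimodule $V$, that is, a Jordan superalgebra $E$ with an ideal $V$ such that $V^2=0$, $E/V=J$, and the induced action on $V$ is the given one. The classes of extensions form a vector space. We write $H^2(J,V)$ for the direct sum of this space and the corresponding space for the opposite bimodule $V^{\rm op}$. Thus $H^2(J,V)$ is computed from cochains of both parities, and $V$ matters only up to parity.

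\smallskip
The irreducible bimodules over the simple superalgebras are known, thanks to Shtern \cite{Sht}, Mart\'\i nez, Shestakov and Zelmanov \cite{MZ,MSZ}, Kashuba and Serganova \cite{KS}, and others. For $Kan(n)$ they were found by Folleco Solarte and Shestakov \cite{FS}, following a result of Mart\'\i nez and Zelmanov for $n>4$.

The Wedderburn theorem, however, fails for superalgebras. For alternative superalgebras it was studied by Pisarenko \cite{P}. For Jordan superalgebras it has been studied one type at a time, for radicals with zero square, by G\'omez-Gonz\'alez and his coauthors. They considered $K_{10}$, the superforms, $D_t$ and $K_3$ in \cite{G1}, the superalgebras $M_{m|n}^+$ in \cite{G2}, and $Josp_{m|2n}$ and $JP(n)$ in later papers. Nonsplit extensions of $K_3$, of $D_t$ and of certain superforms appear in this work, and $H^2(D_t,D_t)$ is computed in \cite{GR}. To our knowledge, no answer covering all simple superalgebras has been given. There is also a difficulty with general radicals. A solvable minimal ideal of a Jordan superalgebra may have nonzero square, so the classical reduction to extensions does not apply.

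\smallskip
In this paper we solve the problem in characteristic zero. Call a simple Jordan superalgebra {\em obstructed} if it is one of
\[
K_3,\qquad D_t,\qquad Kan(n),\qquad J(m|2),\qquad M_{2|1}^+,\qquad JP(3).
\]
We compute $H^2(J,V)$ for all simple $J$ and irreducible $V$, and find that it is nonzero for some $V$ exactly when $J$ is obstructed (Theorem \ref{H2}). We then show that, for a semisimple $J$, all superalgebras $A$ with $A/\Rad A\cong J$ split if and only if $J$ is a direct sum of unobstructed simple superalgebras (Theorem \ref{main}).

As in \cite{MZ,KS}, we pass to Lie superalgebras by the Tits--Kantor--Koecher construction. General radicals are handled by a version of the Frattini argument from group theory. The nonzero class for $Kan(n)$ comes from the Clifford quantization used by Shestakov \cite{Sh}, and we prove that there is no other. The proofs do not rely on \cite{G1,G2,GR}. Positive characteristic is not treated here.

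\section{Some Reductions}
\hspace{\parindent}
Let $J$ be unital and let $E$ be an extension of $J$ by an irreducible bimodule $V$. The unit of $J$ lifts to an idempotent $u$ of $E$. If $V$ is not unital, the Peirce $1$-component of $u$ is a subsuperalgebra complementary to $V$. Hence $H^2(J,V)=0$ in this case. If $V$ is unital, then $u$ is the unit of $E$. In Sections 2--5 all Jordan superalgebras and bimodules are unital.

\smallskip
We recall the Tits--Kantor--Koecher construction in its universal form; see \cite{AG,KS}. Fix a standard basis $e,h,f$ of $\sll_2$. An $\sll_2$-module is {\em short} if it is a sum of trivial and adjoint modules. If a Lie superalgebra $\ee$ contains $\sll_2$ and is short, then the $2$-eigenspace $\Jor(\ee)$ of $\ad h$ is a unital Jordan superalgebra under the product $ab=\frac12[[a,f],b]$. The functor $\Jor$ has a left adjoint
\[
J\mapsto \g(J)=(\sll_2\ot J)\oplus\{J,J\},\qquad \Jor(\g(J))=J.
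\]
The element $\{a,b\}$ acts on $J$, and on any bimodule, as a fixed nonzero multiple of the supercommutator $D_{a,b}=[R_a,R_b]$. The superalgebra $\g(J)$ is the universal central extension of $TKK(J)=(\sll_2\ot J)\oplus D_{J,J}$.

For an irreducible bimodule $V$, let $D_{J,V}$ be the span of the inner derivations $D_{a,v}:J\to V$. Then
\[
M(V)=(\sll_2\ot V)\oplus D_{J,V}
\]
is a simple short $\g(J)$-module whose $2$-eigenspace is $V$. Every nontrivial simple short $\g(J)$-module arises in this way, from a unique $V$.

\smallskip
We use the following standard facts on the cohomology of a Lie superalgebra $\g$ with coefficients in a module $M$; see \cite{Fu}. Cochains of both parities are allowed. A homogeneous cochain can be made even by changing the parity of $M$.

\begin{enumerate}
\item[(C1)] If an even central element of $U(\g)$ without constant term acts on $M$ by a nonzero scalar, then $H^*(\g,M)=0$. This applies to the center of $\g$ and to Casimir elements.
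\item[(C2)] Let $\kk$ be a semisimple subalgebra of $\g_{\bar0}$. Call a cochain {\em reduced} if it is $\kk$-invariant and vanishes whenever one argument lies in $\kk$. Then $H^1(\g,M)$ and $H^2(\g,M)$ can be computed from reduced cochains. We may also require invariance under any element of $\g_{\bar 0}$ that centralizes $\kk$ and acts semisimply on $\g$ and $M$.
\item[(C3)] Every even $2$-cocycle $c$ satisfies
\begin{equation}\label{cub}
x\cdot c(x,x)+c(x,[x,x])=0\qquad\mbox{for all }x\in\g_{\bar1}.
\end{equation}
Conversely, a $\g_{\bar0}$-invariant cochain that vanishes on $\g_{\bar0}\times\g$ and satisfies (\ref{cub}) is a cocycle.
\end{enumerate}
Statement (C3) is the Jacobi identity for the bracket $[a,b]+c(a,b)$ on $\g\oplus M$.

\begin{lem}\label{JL}
For every irreducible bimodule $V$ we have $H^2(J,V)\cong H^2(\g(J),M(V))$.
\end{lem}
\Proof
Put $\g=\g(J)$ and $M=M(V)$. It suffices to compare the even classes. Represent a class in $H^2(\g,M)$ by a cocycle reduced with respect to $\sll_2$. The corresponding extension $\ee$ contains $\sll_2$ and is short, and $\Jor(\ee)$ is an extension of $J$ by $V$. This defines a linear map $H^2(\g,M)\to H^2(J,V)$.

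Suppose that $\Jor(\ee)$ splits. The section $J\to\Jor(\ee)$ preserves the unit, because $V$ is unital. By adjointness it extends to a homomorphism $\g\to\ee$, which is a section of $\ee\to\g$. So the map is injective.

Now let $E$ be any extension of $J$ by $V$. The kernel of $\g(E)\to\g$ is $K=(\sll_2\ot V)\oplus\{E,V\}$. Let $K'$ be the intersection of $K$ with the center of $\g(E)$. Then $K/K'=(\sll_2\ot V)\oplus D_{E,V}$. Since $V^2=0$, the derivations in $D_{E,V}$ annihilate $V$, and $D_{V,V}=0$. Hence $K/K'$ is abelian and equals $M$ as a $\g$-module. So $\ee=\g(E)/K'$ is an extension of $\g$ by $M$ with $\Jor(\ee)=E$.
\ctd

We need the classification of irreducible bimodules in the following form. Here $X$ is the standard module of a matrix superalgebra, tensor powers are taken in the super sense, and the {\em adjoint} module is the quotient of $\g$ by its center.

\begin{prop}[\cite{Sht,MZ,MSZ,KS}]\label{list}
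Let $J$ be a superalgebra in the table, not isomorphic to any $D_t$. Let $M$ be a nontrivial simple short module over $\g=\g(J)$ on which the center of $\g$ acts trivially. Then, up to parity, $M$ is among the modules in the last column.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$J$ & $\g$ & $M$\\
\hline
$J(m|2n)$ & $\osp(m+3|2n)$ & $\La^kX$, $k\ge1$\\
$Josp_{m|2n}$ & $\osp(4n|2m)$ & $\La^2X$, the nontrivial factor of $S^2X$\\
$M_{m|n}^+$ & $\sll(2m|2n)$ & adjoint, $\La^2X$, $S^2X$, $\La^2X^*$, $S^2X^*$\\
$Q(n)^+$ & $\sq(2n)$ & adjoint\\
$JP(n)$, $n\ge3$ & $\spe(2n)$ & adjoint and its dual\\
$JP(2)$ & $\spe(4)\oplus Fz$ & adjoint and its dual\\
$K_{10}$ & $F(4)$ & adjoint\\
\hline
\end{tabular}
\end{center}
For $JP(2)$, $\g$ is the nontrivial central extension of $\spe(4)$. The exterior powers in the table are simple and short.
\end{prop}

By (C1), modules on which the center acts nontrivially have no cohomology. If the Killing form of $\g$ is nondegenerate, its Casimir element acts as the identity on the adjoint module, so that module has no cohomology either. This settles $K_{10}$, and also the adjoint module of $\sll(a|b)$ for $a\ne b$.

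\section{The Superalgebras $D_t$ and $K_3$}
\hspace{\parindent}
Since $D_0$ is the unital hull of $K_3$, the bimodules and extensions of $K_3$ correspond to the unital bimodules and extensions of $D_0$. Under this correspondence the one dimensional $K_3$-bimodule with zero action becomes $D_0/K_3$.

\begin{lem}\label{Dt}
Let $t\in F$ and let $V$ be an irreducible $D_t$-bimodule. If $V$ is, up to parity, the regular bimodule with $t\ne0$, or $D_0/K_3$ with $t=0$, then $\dim H^2(D_t,V)=1$. Otherwise $H^2(D_t,V)=0$.
\end{lem}
\Proof
By Lemma \ref{JL} and (C1), we may assume that $M=M(V)$ is a module over $\ll=TKK(D_t)$. We have
\[
\ll_{\bar0}=(\sll_2\ot e_1)\oplus(\sll_2\ot e_2)\oplus\dd,
\]
where $\dd$ consists of the even inner derivations. For $t\ne-1$ we have $\dd\cong\sll_2$, acting naturally on $Fx+Fy$ and annihilating $e_1,e_2$. For $t=-1$ we have $\dd=0$. Put $h_i=h\ot e_i$. The eigenvalues of $\ad h_i$ on $\ll_{\bar1}$ are $\pm1$.

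Let $E$ be an extension of $D_t$ by $V$. By Levi's theorem, $\dd$ lifts to an algebra of inner derivations of $E$. Its action on $V$ is the one coming from $M$. Lift $e_1$ to an idempotent of the subalgebra of $\dd$-invariants, and put $e_2=1-e_1$. Then lift $Fx+Fy$ to a $\dd$-submodule of the Peirce component $E_{12}$. The lifted elements multiply as in $D_t$, except that
\[
xy=e_1+te_2+v_1+v_2,\qquad v_i\in V_{ii}.
\]
The elements $v_1,v_2$ are even and $\dd$-invariant. If both vanish, $E$ splits.

Suppose that $v_1\ne0$. Since $M$ is short, the eigenvalues $(m_1,m_2)$ of $(h_1,h_2)$ on $M$ satisfy $|m_1|+|m_2|\le2$. The vector $e\ot v_1$ has weight $(2,0)$. It is therefore annihilated by $\sll_2\ot e_2$ and by all positive eigenspaces of $\ad h_1$. It is also annihilated by $\dd$. The centralizer of $h_1$ in $\ll$ is $Fh_1\oplus(\sll_2\ot e_2)\oplus\dd$. Hence $e\ot v_1$ is a highest weight vector, and it determines the simple module $M$. The same argument applies if $v_2\ne0$.

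For $t\ne0$, the regular bimodule contains vectors of both kinds, namely $e_1$ and $e_2$. For $t=0$, such vectors occur in $K_3$ and $D_0/K_3$ respectively. So $V$ is one of these bimodules, with its natural parity.

Let $t\ne0$ and write $V=\eps D_t$ with $\eps^2=0$. Then $v_1+v_2=\eps(\alpha e_1+\beta e_2)$ for some $\alpha,\beta\in F$. Replacing $x$ by $(1-\alpha\eps)x$, we may assume that $\alpha=0$. Now $E$ is the superalgebra $D_{t+\beta\eps}$ over $F[\eps]$, which is Jordan for every $\beta$. The lifts of $e_1,e_2$ are unique, and a change in the lifts of $x,y$ alters $xy$ by a multiple of $\eps(e_1+te_2)$. Hence $E$ splits only if $\beta=0$.

Let $t=0$. If $V=\eps K_3$, the same change of $x$ splits $E$. If $V=D_0/K_3$, then $E$ is the quotient of $D_{\beta\eps}$ by $\eps K_3$. Here $V$ has no odd part, and $E$ splits only if $\beta=0$.
\ctd

\section{Superforms and Matrix Superalgebras}
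\hspace{\parindent}
In this section $\kk=[\g_{\bar0},\g_{\bar0}]$, and all cochains are reduced with respect to $\kk$. If $\g_{\bar0}=\kk$, a $2$-cochain is just a $\kk$-map $S^2\g_{\bar1}\to M$, where $S^2$ is the ordinary symmetric square. For a square matrix $x$, we denote its traceless part by $x_0$.

When $M$ is adjoint, let $\beta$ be the cochain that equals the bracket on $\g_{\bar1}\times\g_{\bar1}$ and vanishes on $\g_{\bar0}\times\g$. Up to a scalar, $\beta$ is the coboundary of the projection of $\g$ onto its odd part.

\begin{lem}\label{osp}
Let $\g=\osp(r|2s)$, where $r\ge3$, $s\ge1$ and $(r,s)\ne(4,1)$.
\begin{enumerate}
\item If $M$ is a nontrivial composition factor of $S^2X$, then $H^2(\g,M)=0$.
\item If $M=\La^kX$ with $k\ge1$, then $\dim H^2(\g,M)=1$ for $s=1$, $k=r-2$, and $H^2(\g,M)=0$ in all other cases.
\end{enumerate}
\end{lem}
\Proof
Write $X=P\oplus S$, with $P$ orthogonal of dimension $r$ and $S$ symplectic of dimension $2s$. Then $\g_{\bar0}=\kk=\so(P)\oplus\spp(S)$ and $\g_{\bar1}=P\ot S$. With the subscript $0$ denoting traceless tensors,
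\begin{equation}\label{S2}
S^2\g_{\bar1}=\big((S^2_0P\oplus F)\ot S^2S\big)\oplus\big(\La^2P\ot(\La^2_0S\oplus F)\big).
\end{equation}

The $\kk$-constituents of $S^2X$ are among $F$, $S^2_0P$, $\La^2_0S$ and $P\ot S$. None of them occurs in (\ref{S2}). This proves item 1.

The Casimir element of the supertrace form acts on $\La^kX$ by a nonzero multiple of $k(r-2s-k)$. By (C1) we may assume that $k=r-2s$, so that $k\le r-2$. As a $\kk$-module,
\[
\La^kX=\bigoplus_{j=0}^k\La^jP\ot S^{k-j}S.
\]
A summand has a constituent in common with (\ref{S2}) only if $j=0$ and $k=2$, or if $j=k\in\{2,r-2\}$.

Let $k=2$. Then $M$ is adjoint and $r=2s+2\ge6$. The $2$-cochains are spanned by the two components of $\beta$, with values in $\so(P)$ and $\spp(S)$. Modulo $\beta$, a cocycle is a multiple of the second component. Take $x=p_1\ot s_1+p_2\ot s_2$, with $p_1,p_2$ orthonormal and $(s_1,s_2)=1$. The second component sends $(x,x)$ to a nonzero multiple of $s_1^2+s_2^2\in S^2S=\spp(S)$, which does not annihilate $x$. By (\ref{cub}), the cocycle is zero.

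Let $k=r-2\neq2$. Then $s=1$. Fix a symplectic basis $s_1,s_2$ of $S$. The $2$-cochains are the multiples of
\[
c(x,x)=*(p_1\wedge p_2)\in\La^{r-2}P,\qquad x=p_1\ot s_1+p_2\ot s_2,
\]
where $*$ is the Hodge operator. The element $x$ acts on $\La^{r-2}P$ through contractions with $p_1$ and $p_2$. Both contractions annihilate $*(p_1\wedge p_2)$, so $c$ is a cocycle by (C3). Since $P\ot S$ does not occur in $M$, there are no nonzero $1$-cochains, and $c$ is not a coboundary.
\ctd

\begin{lem}\label{sl}
Let $\g=\sll(a|b)$, where $a,b\ge2$ are even and $a+b\ge6$.
\begin{enumerate}
\item If $M$ is adjoint, then $H^2(\g,M)=0$.
\item If $M$ is $\La^2X$ or $\La^2X^*$, then $\dim H^2(\g,M)=1$ for $(a,b)=(4,2)$, and $H^2(\g,M)=0$ otherwise.
\end{enumerate}
\end{lem}
The modules $S^2X$ and $S^2X^*$ are also covered, since up to parity they are the exterior squares for $\sll(b|a)$.

\smallskip
\Proof
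Write $X=X_0\oplus X_1$, $\g_+=\Hom(X_0,X_1)$ and $\g_-=\Hom(X_1,X_0)$.

For item 1, only the case $a=b\ge4$ remains. Here $\g_{\bar0}=\kk\oplus Fz$, where $z$ is the identity matrix, and $M=\sll(X_0)\oplus\sll(X_1)\oplus\g_+\oplus\g_-$ as a $\kk$-module. No constituent of $S^2\g_\pm$ occurs in $M$. So, modulo $\beta$, a $2$-cochain is given by
\[
c(x,w)=\lambda(xw)_0,\qquad c(x,z)=\mu x,\qquad c(w,z)=\nu w\qquad(x\in\g_+,\ w\in\g_-).
\]
Modulo $\kk$ we have $[x,w]=\frac1a\tr(xw)z$. Apply (\ref{cub}) to $x+w$ and take the part that is quadratic in $x$ and linear in $w$. We obtain
\[
-\lambda\, xwx+\tfrac1a(\lambda+\mu)\tr(xw)\,x=0.
\]
The polynomial maps $xwx$ and $\tr(xw)x$ are linearly independent, so $\lambda=\mu=0$. The part quadratic in $w$ then gives $\nu=0$.

For item 2, the automorphism $x\mapsto-x^{st}$ exchanges the two modules, so let $M=\La^2X$. Put $d=a-b$. If $d=0$, the center of $\g$ acts nontrivially. If $d\ne0$, the Casimir element of the supertrace form acts by $2(d-2)(d+1)/d$. Since $d$ is even, we may assume that $d=2$.

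Let $z\in\g_{\bar0}$ act as $b$ on $X_0$ and as $a$ on $X_1$. By (C2) we consider only $z$-invariant cochains. The eigenvalue of $z$ on $\g_\pm$ is $\pm2$, and its eigenvalues on $M$ are $2b$, $2b+2$ and $2b+4$. Hence there are no nonzero $1$-cochains. A nonzero $2$-cochain exists only if $b=2$, and then it is a $\kk$-map $S^2\g_+\to\La^2X_0$.

In this case $\dim X_0=4$, and $x\in\g_+$ is a pair of linear forms $x_1,x_2$ on $X_0$. The cochain is unique up to a scalar:
\[
c(x,x)=x_1\wedge x_2\in\La^2X_0^*\cong\La^2X_0.
\]
This element lies in $\La^2(\ker x)$, so $x$ annihilates it. All of $\g_-$ annihilates $\La^2X_0$. By (C3), $c$ is a cocycle.
\ctd

\begin{lem}\label{sq}
If $\g=\sq(a)$ with $a\ge4$ and $M$ is adjoint, then $H^2(\g,M)=0$.
\end{lem}
\Proof
Here $\g_{\bar0}=\gl_a=\kk\oplus Fz$, and $\g_{\bar1}=\overline{\sll_a}$ is a copy of $\sll_a$ with $[\bar x,\bar x]=2x^2$. Also $M=\sll_a\oplus\overline{\sll_a}$. The adjoint module of $\sll_a$ occurs once in $S^2\sll_a$. So a homogeneous $2$-cochain has one of the forms
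\begin{align*}
c(\bar x,\bar x)&=\lambda(x^2)_0,& c(\bar x,z)&=\mu\bar x;\\
c(\bar x,\bar x)&=\lambda\overline{(x^2)_0},& c(\bar x,z)&=\mu x.
\end{align*}
In the first case we make $\lambda=0$ by subtracting a multiple of $\beta$. In the second case (\ref{cub}) reads
\[
\lambda\big(x(x^2)_0\big)_0=\pm\tfrac{\mu}{a}\tr(x^2)\,x,
\]
and a nilpotent $x$ with $x^3\ne0$ shows that $\lambda=0$. In both cases (\ref{cub}) now gives $\mu\tr(x^2)=0$ for all $x$. Hence $\mu=0$.
\ctd

\begin{lem}\label{spe}
Let $\g=\g(JP(n))$ with $n\ge2$, and let $M$ be the adjoint module or its dual. Then $\dim H^2(\g,M)=1$ if $n=3$ and $M$ is the dual module. Otherwise $H^2(\g,M)=0$.
\end{lem}
\Proof
Let $\dim Y=2n$. Then $\kk=\sll(Y)$ and $\g_{\bar1}=\g_+\oplus\g_-$, where $\g_+=S^2Y$ and $\g_-=\La^2Y^*$. We view $x\in\g_+$ and $w\in\g_-$ as a symmetric and a skew-symmetric matrix, with $[x,w]=xw$. For $n\ge3$ we have $\g_{\bar0}=\kk$. For $n=2$ we have $\g_{\bar0}=\kk\oplus Fz$ and $[w,w]=\Pf(w)z$.

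As $\kk$-modules, the adjoint module is $S^2Y\oplus\kk\oplus\La^2Y^*$, and its dual is $\La^2Y\oplus\kk\oplus S^2Y^*$. The constituents of $S^2\g_{\bar1}$ are the following:
\begin{itemize}
\item in $S^2\g_+$: $S^4Y$ and the module of highest weight $(2,2,0,\dots,0)$;
\item in $\g_+\ot\g_-$: $\kk$ and the module of highest weight $(2,0,\dots,0,-1,-1)$;
\item in $S^2\g_-$: $\La^4Y^*$ and the module of highest weight $(0,\dots,0,-2,-2)$.
\end{itemize}
Only two of these can occur in $M$. One is $\kk$. The other is $\La^4Y^*\cong\La^2Y$, when $n=3$ and $M$ is the dual module. So a $2$-cochain consists of a multiple of a map $c_0:\g_+\ot\g_-\to M$, a multiple of a map $c_1:S^2\g_-\to M$ in the case just named, and a map $c(z,\cdot)$ if $n=2$.

If $M$ is adjoint, then $c_0$ is a multiple of $\beta$ and may be removed. Let $M$ be the dual module. Then $c_0(x,w)$ is the functional $k\mapsto\tr(xwk)$ on $\kk$, and
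\[
(x\cdot c_0(x,w))(w)=\pm\tr\big((xw)^2\big),
\]
which is not identically zero. The part of (\ref{cub}) that is quadratic in $x$ and linear in $w$ shows that $c_0$ does not appear in a cocycle.

For $n=2$, equation (\ref{cub}) now becomes $\Pf(w)\,c(x+w,z)=0$, whence $c=0$.

It remains to consider $c_1$. Here $c_1(w,w)$ vanishes on $\kk\oplus\g_+$, and on $\g_-$ it is the functional
\[
w'\mapsto w\wedge w\wedge w'\in\La^6Y^*=F.
\]
It is annihilated by $\g_+$, since $[\g_+,\g]\subseteq\kk\oplus\g_+$. The functional $w\cdot c_1(w,w)$ vanishes on $\g_{\bar1}$. Its value on $k\in\kk$ is $\pm w\wedge w\wedge[k,w]$, which is zero because the Pfaffian is $\sll_6$-invariant. So $c_1$ is a cocycle by (C3). The $\kk$-modules $\g_{\bar1}$ and $M$ have no common constituent, so $c_1$ is not a coboundary.
\ctd

\section{Extensions of $Kan(n)$}
\hspace{\parindent}
By the main theorem of \cite{FS}, an irreducible unital $Kan(n)$-bimodule is, up to parity, one of the bimodules $V(\alpha)$, $\alpha\in F$. The operator $R_{\bar1}^2$ acts on $V(\alpha)$ as the scalar $\alpha$, and $V(0)$ is the regular bimodule. In particular $R_{\bar1}^2$ vanishes on $Kan(n)$, so $\{\bar1,\bar1\}$ is central in $\g(Kan(n))$. It acts on $V(\alpha)$ by a nonzero multiple of $\alpha$. Lemma \ref{JL} and (C1) give
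\begin{equation}\label{alpha}
H^2(Kan(n),V(\alpha))=0\qquad\mbox{for }\alpha\ne0.
\end{equation}

Put $N=n+3\ge5$. Let $\La=\bigoplus_k\La^k$ be the Grassmann algebra on $\xi_1,\dots,\xi_N$, with the Poisson bracket for which $[\xi_i,u]=\partial_iu$. Then (see \cite{Kan,KS})
\[
\g=\g(Kan(n))=\La^0\oplus\La^1\oplus\dots\oplus\La^{N-1}.
\]
Its center is spanned by $z=1$, and the regular bimodule corresponds to $M=\g/Fz$. Put
\[
T=\La^1,\qquad\kk=\La^2=\so_N,\qquad\nn=\La^3\oplus\dots\oplus\La^{N-1},\qquad\pp=Fz\oplus\kk\oplus\nn.
\]
Every monomial of degree $k+1\le N-1$, where $k\ge3$, is up to sign the bracket of monomials of degrees $3$ and $k$. Hence $\La^3$ generates $\nn$. We let $Fz\oplus\nn$ act trivially on $T$.

Let $\Omega^j=\La\ot S^j(d\xi_1,\dots,d\xi_N)$ be the $\g$-module of differential $j$-forms, with $d=\sum_i d\xi_i\,\partial_i$. Let $Z^j\subseteq\Omega^j$ be the closed forms. The superalgebra $\g$ acts by Hamiltonian vector fields, the action is transitive, and $\pp$ is the stabilizer of the origin. So $\Omega^j$ is coinduced from the $\pp$-module $S^jT$. By Shapiro's lemma, restriction to $\pp$ followed by evaluation at the origin gives
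\begin{equation}\label{shap}
H^q(\g,\Omega^j)\cong H^q(\pp,S^jT).
\end{equation}
By the Poincar\'e lemma, up to parity, $Z^1\cong\La/F$ and $\Omega^j/Z^j\cong Z^{j+1}$.

\begin{lem}\label{k1}
$H^2(\g,M)\cong H^2(\g,Z^1)$, and the map $H^2(\g,Z^1)\to H^2(\pp,T)$ is injective.
\end{lem}
\Proof
The module $M$ is a submodule of $\La/F$ with trivial one dimensional quotient. Since $\g$ is a universal central extension, $H^1(\g,F)=H^2(\g,F)=0$. This gives the first claim.

For the second claim, it suffices by (\ref{shap}) to prove that $H^1(\g,Z^2)=0$. We have $H^0(\g,Z^3)\subseteq(S^3T)^{\kk}=0$. Hence $H^1(\g,Z^2)$ embeds in
\[
H^1(\g,\Omega^2)\cong H^1(\pp,S^2T)=\Hom_{\kk}(Fz\oplus\La^3,S^2T)=\Hom_\kk(Fz,S^2T).
\]
So the class of a homogeneous cocycle $\gamma:\g\to Z^2$ is determined by $\gamma(z)$.

Since $z$ is central and acts as zero, the form $\gamma(z)$ is $\g$-invariant. Thus $\gamma(z)=\lambda\omega$, where $\omega=\sum_i d\xi_i^2$. Put $\gamma_i=\gamma(\xi_i)$. The cocycle condition gives $\partial_i\gamma_j+\partial_j\gamma_i=\pm\lambda\delta_{ij}\omega$, with a sign independent of $i,j$. The forms $\gamma_i$ are closed, and the $d\xi_i$ commute. Therefore
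\[
0=\sum_id\xi_i\,d\gamma_i=\tfrac12\sum_{i,j}d\xi_i\,d\xi_j\,(\partial_i\gamma_j+\partial_j\gamma_i)=\pm\tfrac12\lambda\omega^2.
\]
Hence $\lambda=0$.
\ctd

\begin{lem}\label{k2}
$\dim H^2(\pp,T)\le1$.
\end{lem}
\Proof
By (C2), we consider $\kk$-invariant cocycles $c$ on $Fz\oplus\nn$ with values in $T$. The map $c(z,\cdot)$ vanishes on $[\nn,\nn]$. It also vanishes on $\La^3$, because $\Hom_\kk(\La^3,T)=0$ for $N\ge5$. The elements $u\in\nn$ with $c(u,\nn)=0$ form a subalgebra. So $c$ is determined by its restrictions to $\La^3\times\La^k$, $3\le k\le N-1$.

As an $O_N$-module, $\La^3\ot T$ is the sum of $\La^2$, $\La^4$ and an irreducible module of shape $(2,1,1)$. Moreover $\La^k\ot\det\cong\La^{N-k}$. Hence the $\kk$-maps $\La^3\ot\La^k\to T$ are spanned by the following, where $*$ is the Hodge operator:
\[
\begin{array}{lll}
c_1(u,v)=\mbox{the triple contraction of $u$ and $v$},&&k=4;\\
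c_2(u,v)=*[u,v],&&k=N-2;\\
c_3(u,v)=*(uv),&&k=N-4,\ N\ge7.
\end{array}
\]
The map $c_2$ is, up to sign, the restriction of the coboundary of $*:\La^{N-1}\to T$. So it may be removed.

We show that $c_3$ does not appear. For $N=7$, a cochain is symmetric on the odd space $\La^3$, whereas $c_3$ is skew-symmetric. For $N\ge8$, take $u=\xi_1\xi_2\xi_3$. Take monomials $v,w$ in $\xi_4,\dots,\xi_N$ of degrees $3$ and $N-5$ with exactly one common variable. Then $[u,v]=[u,w]=0$, so the cocycle condition gives $c(u,[v,w])=0$. But $[v,w]$ is a nonzero monomial of degree $N-4$ having no variable in common with $u$. Hence $c_3(u,[v,w])\ne0$, while $c_1(u,[v,w])=0$ if $N=8$. So the coefficient of $c_3$ is zero, and only $c_1$ remains.
\ctd

\begin{Cor}\label{kan}
$\dim H^2(Kan(n),Kan(n))=1$.
\end{Cor}
\Proof
The upper bound follows from Lemmas \ref{JL}, \ref{k1} and \ref{k2}.

For the lower bound, consider the Clifford superalgebra over $F[\hbar]$ with relations $\xi_i\xi_j+\xi_j\xi_i=\hbar\delta_{ij}$. Identify it with $\La[\hbar]$ by antisymmetrization. Its supercommutator has the form
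\[
\hbar[u,v]+\hbar^3c(u,v)+\hbar^5(\cdots),
\]
where $c$ is a nonzero multiple of the triple contraction. By the Jacobi identity, $c$ is a cocycle, and so it defines a class in $H^2(\g,\La/F)$.

The image of this class in $H^2(\pp,T)$ is represented by a reduced cocycle whose restriction to $\La^3\times\nn$ is a nonzero multiple of $c_1$. The only reduced $1$-cochains are the multiples of $*:\La^{N-1}\to T$, and their coboundaries restrict to multiples of $c_2$. The maps $c_1$ and $c_2$ are linearly independent, since only the first is $O_N$-invariant. So the class is nonzero.
\ctd

\section{Splitting of the Radical}
\hspace{\parindent}
We first collect the results of Sections 2--5. Bimodules are no longer assumed to be unital.

\begin{thm}\label{H2}
Let $J$ be a simple Jordan superalgebra and let $V$ be an irreducible $J$-bimodule. Then $\dim H^2(J,V)\le1$. Equality holds exactly in the following cases, where $V$ is given up to parity:
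\begin{enumerate}
\item $J=K_3$, and $V=F$ with zero action;
\item $J=D_t$, $t\ne0$, and $V$ is the regular bimodule;
\item $J=Kan(n)$, $n\ge2$, and $V$ is the regular bimodule;
\item $J=J(m|2)=F1+W$, $m\ne1$, and $V=\La^mW\oplus\La^{m-1}W$;
\item $J=M_{2|1}^+$, and $V=\La^2U$ or $V=\La^2U^*$, where $U=F^{2|1}$;
\item $J=JP(3)$, and $V$ is the dual of the regular bimodule.
\end{enumerate}
In case 4 we put $\La^{-1}W=0$.
\end{thm}
\Proof
Let $J_1=0$. Then an irreducible bimodule is purely even or purely odd. Extensions by an even bimodule split by the classical theorem, and an extension by an odd bimodule is split by its even part.

Let $J_1\ne0$. The superalgebras $K_3$ and $D_t$ are covered by Lemma \ref{Dt}, and $Kan(n)$ by (\ref{alpha}) and Corollary \ref{kan}. For the others we use Lemma \ref{JL}, Proposition \ref{list} with the paragraph after it, and Lemmas \ref{osp}--\ref{spe}. The bimodules in cases 4, 5 and 6 are the $2$-eigenspaces of $h$ in the modules found in Lemmas \ref{osp}, \ref{sl} and \ref{spe}.
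\ctd

Thus each pair $(J,V)$ in the theorem gives a nonsplit extension, unique up to isomorphism. We call these the {\em elementary obstructions}.

\begin{rem}
{\em In cases 4 and 5, the elementary obstruction differs from the split null extension in a single product of basis elements. In case 4 it is
\[
xy=1+w_1\wedge\dots\wedge w_m,
\]
where $x,y$ is a symplectic basis of $W_1$ and $w_1,\dots,w_m$ is a basis of $W_0$. In case 5, for $V=\La^2U$, it is the Jordan product of two odd matrix units,
\[
E_{31}\cdot E_{32}=u_1\wedge u_2,
\]
where $u_1,u_2$ is the standard basis of $U_0$.}
\end{rem}

\begin{Cor}
A simple Jordan superalgebra has a nontrivial infinitesimal deformation if and only if it is $D_t$ or $Kan(n)$. In these cases the space of such deformations is one dimensional.
\end{Cor}

We now pass to arbitrary radicals. A {\em supplement} to an ideal $I$ of $A$ is a subsuperalgebra $B$ with $B+I=A$. The next lemma replaces the Penico series of the classical proof.

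\begin{lem}\label{frat}
Let $I\ne0$ be a solvable ideal of a Jordan superalgebra $A$, and suppose that $I$ has no proper supplement. Then some quotient of $A$ is a nonsplit extension of $A/I$ by an irreducible bimodule.
\end{lem}
\Proof
Factor out an ideal of $A$ that is maximal among those properly contained in $I$. The hypothesis is preserved, so we may assume that $I$ is a minimal ideal. It is then enough to prove that $I^2=0$.

Let $A^\sharp$ be the unital hull of $A$. Consider the Lie superalgebra $L=TKK(A^\sharp)$ and its ideal
\[
K=(\sll_2\ot I)\oplus D_{A,I}.
\]
Let $\delta\in D_{A,I}$ be even. Then $\delta$ is a derivation with $\delta(A)\subseteq I$. By Fitting's lemma, its generalized kernel is a supplement to $I$, and so equals $A$. Thus $\delta$ is nilpotent on $A$, and $\ad\delta$ is nilpotent on $L$.

We claim that $K_{\bar0}$ is solvable. Choose a Levi subalgebra $\ll$ of $L_{\bar0}$ containing $\sll_2$. If $K_{\bar0}$ is not solvable, it contains a simple ideal $\ll'$ of $\ll$. Let $e'$ be the projection of $e$ to $\ll'$. If $e'=0$, then $\ll'$ commutes with $\sll_2$ and so lies in $D_{A,I}$. This is impossible, because $\ll'$ contains elements that are not $\ad$-nilpotent. If $e'\ne0$, then $e'$ lies in $\Jor(L)\cap K=I$, and $\frac12[[e',f],e']=e'$. So $I$ contains a nonzero idempotent, which contradicts solvability. This proves the claim.

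Hence $K_{\bar0}$ lies in the radical $\mathfrak r$ of $L_{\bar0}$. The elements of $\mathfrak r$ that act nilpotently on $L$ form a subspace containing $[L_{\bar0},\mathfrak r]$. Since
\[
K_{\bar0}=[\sll_2,K_{\bar0}]+(D_{A,I})_{\bar0},
\]
every element of $K_{\bar0}$ acts nilpotently. So does every odd $x\in K$, because $2(\ad x)^2=\ad[x,x]$. By Engel's theorem for Lie superalgebras, $K$ is nilpotent. In particular $[K,K]\ne K$.

The $2$-eigenspace $I'$ of $h$ in $[K,K]$ is an ideal of $A$ with $I^2\subseteq I'\subseteq I$. As an ideal of $L$, $K$ is generated by $\sll_2\ot I$. Hence $I'\ne I$. By minimality $I'=0$, and so $I^2=0$.
\ctd

We can now state the main result.

\begin{thm}\label{main}
Let $J$ be a finite dimensional semisimple Jordan superalgebra over an algebraically closed field of characteristic zero. The following conditions are equivalent:
\begin{enumerate}
\item every finite dimensional Jordan superalgebra $A$ with $A/\Rad A\cong J$ splits;
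\item $J$ is a direct sum of simple superalgebras, none of which is isomorphic to $K_3$, $D_t$, $Kan(n)$, $J(m|2)$, $M_{2|1}^+$ or $JP(3)$.
\end{enumerate}
Moreover, let $J$ be any direct sum of unital simple superalgebras, and suppose that $A/\Rad A\cong J$ and that $A$ does not split. Then every minimal supplement to $\Rad A$ maps onto an elementary obstruction over a simple summand of $J$.
\end{thm}
\Proof
We begin with the last statement. Let $J=J^{1}\oplus\dots\oplus J^{r}$, with each $J^{i}$ simple and unital. Let $B$ be a minimal supplement to $\Rad A$. Then $I=B\cap\Rad A$ is a nonzero solvable ideal of $B$. It has no proper supplement in $B$, and $B/I\cong J$. By Lemma \ref{frat}, $B$ maps onto a nonsplit extension $E$ of $J$ by an irreducible bimodule $V$.

Lift the units of the $J^{i}$ to orthogonal idempotents of $E$, and take the Peirce decomposition. Each $E_{ii}$ is an extension of $J^{i}$ by $V_{ii}$, and $E_{ii}E_{jj}=0$ for $i\ne j$. If all the $E_{ii}$ were split, then $E$ would split. So some $E_{ii}$ is nonsplit, and in particular $V_{ii}\ne0$. The Peirce components of $V$ are subbimodules, hence $V=V_{ii}$. Therefore $E_{ii}$ is a direct summand of $E$, and $V$ is irreducible over $J^{i}$. By Theorem \ref{H2}, $E_{ii}$ is an elementary obstruction.

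Since $K_3$ is the only simple superalgebra without a unit, this also shows that 2 implies 1.

Suppose that 2 fails. By Zelmanov's theorem, $J$ has a direct summand that is either an obstructed simple superalgebra $K$, or the unital hull of $K\oplus\dots\oplus K$ with $K=K_3$. In this expression for $J$, replace one copy of $K$ by an elementary obstruction $E$ over $K$. We obtain a Jordan superalgebra $A$ with $A/\Rad A\cong J$, in which $E$ is the preimage of that copy of $K$. A splitting of $A$ would restrict to a splitting of $E$. Hence 1 fails.
\ctd

\end{document}
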